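\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Boolean types and the vector-valued Hahn--Banach theorem}
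\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hahn--Banach theorem is strictly weaker than the axiom of choice. Kantorovich extended it, with the same proof, to operators with values in a Dedekind complete Riesz space. We show that over ZF his theorem is equivalent to the axiom of choice. So is Nachbin's extension theorem, even when the extension is not required to preserve the norm. The proof attaches to a family of sets a type with values in a complete Boolean algebra, and recovers a multiple choice function from any bounded vector measure extending that type. The same construction shows that every model of ZF in which choice fails has a generic extension in which the scalar Hahn--Banach theorem fails. We also determine the strength of these theorems in the presence of atoms, and show that the scalar theorem suffices when the range comes from a Keisler measure.
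\end{abstract}

\maketitle

\section{Introduction}

The Hahn--Banach theorem (HB) says that a linear functional on a subspace, dominated by a sublinear functional, extends to the whole space under the same domination. The usual proof needs little about the real line beyond the existence of suprema, and Kantorovich \cite{Kan} showed that the reals can be replaced by any Dedekind complete Riesz space. The isometric counterpart is Nachbin's theorem \cite{Nac}: if every family of pairwise intersecting closed balls in a normed space $R$ has a common point, then bounded operators into $R$ extend with no increase of norm. All three theorems follow from the axiom of choice (AC) by the same recursion.

For HB much less is needed. It follows from the Boolean prime ideal theorem (BPI) \cite{LRN,Lux}, which does not imply AC \cite{HL}; see \cite{Bus} for a survey. The compactness argument behind this is not available for a general range, and as far as we know it has remained open where between HB and AC the vector-valued theorems lie. We prove that \emph{over ZF, the theorems of Kantorovich and of Nachbin are each equivalent to AC} (Corollary \ref{cor:ac}). This remains true if Nachbin's theorem is weakened to assert only that some bounded extension exists.

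Our terminology comes from the work of Kaplan, Segel and Shelah \cite{KSS} on Boolean types. They let a type take its values in an arbitrary Boolean algebra $\B$, study how the choice of $\B$ affects the extensions of the type, and obtain results on Keisler measures by translating between measures and Boolean types. In a similar spirit, we choose $\B$ in order to encode a given family of sets in a $\B$-type. An operator extension theorem extends this type to a measure. Translating the measure back into Boolean values then selects a finite subset of each member of the family.

Two examples explain which algebras are relevant. Suppose first that the range is $\ell^\infty(J)$, corresponding to the power set algebra of $J$. An operator into this space is a family of functionals, and a single application of HB to a direct sum extends all of them at once. The same happens for the space of bounded densities with respect to a measure (Proposition \ref{prop:measure}). No additional strength can be found in these ranges.

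Now let $Y$ be a nonempty set and let a countable group $\Gamma$ act on $\Gamma^Y$ by multiplying all coordinates on the left. Let $\A$ be the algebra of regular open subsets of $\Gamma^Y$ and let $\B$ be the subalgebra of invariant ones. The identity map of $\B$ is a $\B$-type which describes a generic $g\in\Gamma^Y$ up to translation. Informally, to extend it to a measure on $\A$ is to put a measure on the orbit of $g$. Given $y\in Y$, we can use the point mass at the translate whose $y$-th coordinate is the identity. If $\Gamma$ is finite we can average over the orbit, and no point of $Y$ is needed. If $\Gamma$ is free of rank two, however, every measure must favor some part of the orbit. This preference is decided by finite pieces of $g$, and we will see that it singles out a nonempty finite subset of $Y$ (Theorem \ref{thm:main}).

Strengthenings of HB which ask for an extreme or a maximal functional were already known to be equivalent to AC \cite{BF,Lem}. The theorems considered here make no such demand. A closer precedent is Bell's proof \cite{Bel} that Sikorski's extension theorem does not follow from BPI, which relates extensions with Boolean values to two-valued extensions in Boolean-valued models; see also Monro \cite{Mon}. Obtaining multiple choice from an invariant substructure and finite supports goes back to Blass \cite{Bla}. The use of HB to put measures on all orbits of a free group is due to Foreman and Wehrung \cite{FW} and Pawlikowski \cite{Paw}.

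\subsection{Structure of the paper}

Section \ref{sec:types} contains the construction. After the definitions in Subsection \ref{sub:basic}, we show in Subsection \ref{sub:local} that a bounded measure extending the identity type can be replaced by a positive one which commutes with restriction to elements of $\B$. In Subsection \ref{sub:generic} we define the type attached to a family of sets, and in Subsection \ref{sub:extending} we prove that extending it yields a multiple choice function.

In Section \ref{sec:HB} we deduce the results on operators, and prove that AC holds if and only if HB holds in every Boolean-valued model. Section \ref{sec:measure} treats ranges which come from a measure.

We work in ZF, and all vector spaces are real. Apart from Corollaries \ref{cor:ac} and \ref{cor:hull} and Subsection \ref{sub:forcing}, everything is also valid in ZFA, set theory with atoms. A set is finite if it is in bijection with a natural number.

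\section{Boolean types and Boolean measures}\label{sec:types}

\subsection{Basic definitions}\label{sub:basic}

Here we introduce the space in which our measures take values. Since Stone spaces are not available in ZF, we construct it directly.

A \emph{multiple choice function} for a family $\langle X_i\mid i\in I\rangle$ of nonempty sets is a family $\langle F_i\mid i\in I\rangle$ of nonempty finite sets with $F_i\subseteq X_i$. The axiom of multiple choice (MC) says that one always exists.

\begin{fact}\label{fact:mc}
\cite[Theorems 9.1 and 9.2]{Jec} In ZF, MC is equivalent to AC. In ZFA, MC does not imply AC.
\end{fact}

We write $\wedge,\vee,\neg$ for Boolean operations and assume that $0\neq1$. A \emph{Riesz space} is an ordered vector space which is a lattice. It is \emph{Dedekind complete} if every nonempty subset which is bounded above has a supremum. A normed space has the \emph{binary intersection property} if every family of pairwise intersecting closed balls has a common point.

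Let $\B$ be a Boolean algebra. A \emph{simple function} over $\B$ is a formal sum $s=\sum_k r_k\chi_{\fb_k}$, where the $\fb_k$ form a finite partition of $1$ and the $r_k$ are real. Two sums are identified if they agree on the nonzero pieces of a common refinement. With operations computed piecewise, the simple functions form a Riesz space $S(\B)$, normed by $\|s\|=\max\{|r_k|\mid\fb_k\neq0\}$. We write $\one$ for $\chi_1$, and $[s>r]$ for the join of those $\fb_k$ with $r_k>r$.

\begin{defn}
$C(\B)$ is the space of Cauchy sequences in $S(\B)$ modulo the sequences tending to $0$.
\end{defn}

The operations of $S(\B)$ pass to the limit. Thus $C(\B)$ is a normed Riesz space with a closed positive cone, $S(\B)$ is dense in it, and
\[
\|u\|\leq r\iff -r\one\leq u\leq r\one .
\]
For $\fb\in\B$, multiplication by $\chi_\fb$ is a positive linear operator on $C(\B)$. We have $\chi_\fb\chi_{\fb'}u=\chi_{\fb\wedge\fb'}u$, and $u=\sum_{\fb\in\pi}\chi_\fb u$ for every finite partition $\pi$ of $1$. If $\B$ is a subalgebra of $\A$, then $C(\B)$ is a normed Riesz subspace of $C(\A)$ containing $\one$.

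\begin{lem}\label{lem:complete}
If $\B$ is complete, then $C(\B)$ is Dedekind complete, has the binary intersection property, and is a Banach space.
\end{lem}

\begin{proof}
Let $U\subseteq C(\B)$ be nonempty and bounded above. Fix $u_0\in U$. Replacing each $u\in U$ by $(u\vee u_0)-u_0$ and scaling, we may assume that $0\leq u\leq\one$ for all $u\in U$. Let $U'$ consist of the simple $s$ such that $0\leq s\leq u$ for some $u\in U$. If $u\in U$ and $s$ is simple with $\|u-s\|\leq\varepsilon$, then $(s-\varepsilon\one)\vee0$ belongs to $U'$ and is at least $u-2\varepsilon\one$. Hence $U$ and $U'$ have the same upper bounds. For $n\geq1$ put
\[
s_n=\frac1n\sum_{k<n}\chi_{\fb_{k,n}},\qquad\text{where }\ \fb_{k,n}=\bigvee_{s\in U'}[s>k/n].
\]
Each $s_n$ is an upper bound of $U'$. If $v$ is a simple upper bound of $U'$, then $v\geq0$ and $\fb_{k,n}\leq[v>k/n]$, so $s_n\leq v+\frac1n\one$. Approximating from above by simple functions gives the same inequality for every upper bound $v\in C(\B)$. Taking $v=s_m$ shows that $\langle s_n\rangle$ is Cauchy. Its limit is therefore the least upper bound of $U$.

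Closed balls are order intervals $[u-r\one,u+r\one]$. If a nonempty family of them intersects pairwise, then every left endpoint is below every right endpoint, so the supremum of the left endpoints belongs to all of them. Finally, the closed balls which belong to a Cauchy filter intersect pairwise and have arbitrarily small radii, so their common point is the limit of the filter.
\end{proof}

\begin{defn}
Let $\B$ and $\D$ be Boolean algebras.
\begin{enumerate}
\item A \emph{$\B$-type} on $\D$ is a homomorphism $p:\D\to\B$.
\item A \emph{$\B$-measure} on $\D$ is a map $m:\D\to C(\B)$ with norm bounded range such that $m(\fa\vee\fa')=m(\fa)+m(\fa')$ whenever $\fa\wedge\fa'=0$. It is \emph{positive} if all its values are $\geq0$.
\item A $\B$-measure $m$ on an algebra containing $\D$ \emph{extends} the $\B$-type $p$ if $m(\fd)=\chi_{p(\fd)}$ for all $\fd\in\D$.
\end{enumerate}
\end{defn}

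\begin{rem}
When $\D$ is the algebra of formulas over a set of parameters, (1) is the definition of \cite{KSS}. For the same $\D$ and $\B=2$, a positive $\B$-measure of total mass $1$ is a Keisler measure. We will make no use of formulas, so we allow $\D$ to be arbitrary.
\end{rem}

\subsection{Local measures}\label{sub:local}

An arbitrary bounded operator need not respect the order or the action of $\B$. The next proposition repairs both defects. Its second step uses the formula for the diagonal of a positive operator from \cite{Sch}.

\begin{prop}\label{prop:local}
Suppose that $\B$ is a complete Boolean algebra and a subalgebra of $\A$, and that the identity map of $\B$ extends to a $\B$-measure on $\A$. Then there is a positive $\B$-measure $\nu$ on $\A$ such that $\nu(1)\geq\one$ and
\begin{equation}\label{eq:local}
\nu(\fb\wedge\fa)=\chi_\fb\,\nu(\fa)\qquad\text{for all }\fb\in\B,\ \fa\in\A.
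\end{equation}
\end{prop}

\begin{proof}
Let $m$ be the given measure, and fix $K$ with $\|m(\fa)\|\leq K$ for all $\fa$. By Lemma \ref{lem:complete} we may define
\[
m^+(\fa)=\sup\{m(\fa')\mid\fa'\leq\fa\}.
\]
Then $0\leq m^+(\fa)\leq K\one$, and $m^+(\fb)\geq\chi_\fb$ for $\fb\in\B$. If $\fa_1,\fa_2$ are disjoint, the elements below $\fa_1\vee\fa_2$ are exactly the joins of an element below $\fa_1$ and an element below $\fa_2$. Since $\sup(U_1+U_2)=\sup U_1+\sup U_2$, the map $m^+$ is a positive $\B$-measure.

For a finite partition $\pi$ of $1$ in $\B$, let
\[
\nu_\pi(\fa)=\sum_{\fb\in\pi}\chi_\fb\,m^+(\fb\wedge\fa).
\]
Each $\nu_\pi$ is a positive $\B$-measure, and $\nu_\pi(1)\geq\sum_{\fb\in\pi}\chi_\fb=\one$. As $m^+$ is monotone, $\nu_{\pi'}\leq\nu_\pi$ whenever $\pi'$ refines $\pi$. Put $\nu(\fa)=\inf_\pi\nu_\pi(\fa)$. Any two partitions have a common refinement, so this is the infimum of a decreasing net, and hence $\nu$ is additive. Also $0\leq\nu\leq m^+$ and $\nu(1)\geq\one$.

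Fix $\fb\in\B$. The partition $\{\fb,\neg\fb\}$ gives $0\leq\nu(\fb\wedge\fa)\leq\chi_\fb\,m^+(\fb\wedge\fa)$, so $\chi_{\neg\fb}\,\nu(\fb\wedge\fa)=0$. In the same way $\chi_\fb\,\nu(\neg\fb\wedge\fa)=0$. By additivity, $\chi_\fb\,\nu(\fa)=\chi_\fb\,\nu(\fb\wedge\fa)=\nu(\fb\wedge\fa)$.
\end{proof}

\subsection{The generic type of a family}\label{sub:generic}

For the rest of this section fix a family $\langle X_i\mid i\in I\rangle$ of nonempty sets. Replacing $X_i$ by $\{i\}\times X_i$, we assume that they are pairwise disjoint, and we let $X$ be their union. Our aim in this subsection is a criterion, stated in terms of Boolean values, for the family to have a multiple choice function.

Let $\Gamma$ be the free group on two generators $\alpha,\beta$. Fix an enumeration of $\Gamma$ and let $\Gamma_n$ consist of its first $n$ elements. Give $\Gamma$ the discrete topology and $\Omega=\Gamma^X$ the product topology. A \emph{condition} is a finite partial function $q$ from $X$ to $\Gamma$. The sets $[q]=\{g\in\Omega\mid q\subseteq g\}$ form a basis of clopen sets. They are nonempty, since $q$ can be extended by the constant value $1_\Gamma$.

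Let $\A$ be the complete Boolean algebra of regular open subsets of $\Omega$. For $i\in I$ and $\gamma\in\Gamma$, let $\tau_{i,\gamma}$ be the homeomorphism of $\Omega$ which multiplies the coordinates in $X_i$ by $\gamma$ on the left and leaves the others unchanged. It induces an automorphism of $\A$.

\begin{defn}\label{def:generic}
Let $\B$ be the set of elements of $\A$ fixed by every $\tau_{i,\gamma}$. It is a subalgebra closed under all joins of $\A$, so it is complete. The \emph{generic type} of the family is the identity map of $\B$, regarded as a $\B$-type.
\end{defn}

For $y,y'\in X_i$, $Z\subseteq\Gamma$ and $k\in\Gamma$, consider the clopen sets
\[
\fa(y,Z)=\{g\in\Omega\mid g(y)\in Z\},\qquad
\fc(y,y',k)=\{g\in\Omega\mid g(y)^{-1}g(y')=k\}.
\]
We write $\fa(y,h)$ for $\fa(y,\{h\})$. For fixed $y$ the elements $\fa(y,h)$ form a partition of $1$, and $\tau_{i,\gamma}$ sends $\fa(y,h)$ to $\fa(y,\gamma h)$. The elements $\fc(y,y',k)$ belong to $\B$, and
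\begin{equation}\label{eq:ac}
\fa(y,h)\wedge\fa(y',h')\leq\fc(y,y',h^{-1}h').
\end{equation}

Call a condition $q$ \emph{minimal for} $\fd\in\A$ if $[q]\subseteq\fd$ and no proper subfunction of $q$ has this property. Every condition $q$ with $[q]\subseteq\fd$ contains a minimal one, so $\fd$ is the union of the sets $[q]$ with $q$ minimal for $\fd$. Let $\Pi_n(\fd)$ be the set of conditions which are minimal for $\fd$, have size at most $n$, and take values in $\Gamma_n$.

The following lemma is a version of the sunflower argument which Karagila and Schlicht use for the finite decision property in \cite{KS}.

\begin{lem}\label{lem:finite}
$\Pi_n(\fd)$ is finite for every $\fd\in\A$ and $n<\omega$.
\end{lem}

\begin{proof}
Suppose not. Among the conditions $q_0$ for which $\Pi=\{q\in\Pi_n(\fd)\mid q_0\subseteq q\}$ is infinite, take one of largest size. This is possible because the empty condition is one of them and all have size at most $n$.

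Let $q_1\supseteq q_0$ be any condition. A member of $\Pi$ which is incompatible with $q_1$ contains $q_0\cup\{(y,h)\}$ for some $y\in\dom q_1\setminus\dom q_0$ and $h\in\Gamma_n$. There are finitely many such pairs $(y,h)$, and by the choice of $q_0$ each accounts for only finitely many members of $\Pi$. Thus some member of $\Pi$ is compatible with $q_1$, and so $[q_1]$ meets $\fd$.

It follows that $[q_0]$ is contained in the closure of $\fd$. Since $\fd$ is regular open, $[q_0]\subseteq\fd$. But then no proper extension of $q_0$ is minimal for $\fd$, which contradicts the infinity of $\Pi$.
\end{proof}

\begin{defn}
A function $\fe:X\times\Gamma\to\B$ is \emph{coherent} if for all $i\in I$, $y,y'\in X_i$ and $h,h'\in\Gamma$,
\[
\fc(y,y',h^{-1}h')\wedge\fe(y,h)=\fc(y,y',h^{-1}h')\wedge\fe(y',h').
\]
\end{defn}

\begin{prop}\label{prop:coherent}
Suppose that there is a coherent $\fe:X\times\Gamma\to\B$ such that for every $y\in X$ the map $h\mapsto\fe(y,h)$ is not constant. Then $\langle X_i\mid i\in I\rangle$ has a multiple choice function.
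\end{prop}

\begin{proof}
For $y\in X$ define $\fd(y)=\bigvee_{h\in\Gamma}\bigl(\fa(y,h)\wedge\fe(y,h)\bigr)$ in $\A$, so that
\begin{equation}\label{eq:glue}
\fa(y,h)\wedge\fd(y)=\fa(y,h)\wedge\fe(y,h)\qquad\text{for all }h\in\Gamma.
\end{equation}
Let $y,y'\in X_i$. By \eqref{eq:ac}, \eqref{eq:glue} and coherence, $\fd(y)$ and $\fd(y')$ have the same meet with each element $\fa(y,h)\wedge\fa(y',h')$. The join of these elements is $1$, so $\fd(y)=\fd(y')$. Denote the common value by $\fd_i$. Note that the family $\langle\fd_i\mid i\in I\rangle$ is defined without choosing points of the sets $X_i$.

We claim that for each $i$, some $\tau_{i,\gamma}$ moves $\fd_i$. Suppose otherwise, and fix $y\in X_i$ and $\gamma\in\Gamma$. Apply $\tau_{i,\gamma}$ to \eqref{eq:glue} with $h=1_\Gamma$. Since $\fd_i$ and $\fe(y,1_\Gamma)$ are fixed, we get
\[
\fa(y,\gamma)\wedge\fe(y,1_\Gamma)=\fa(y,\gamma)\wedge\fd_i=\fa(y,\gamma)\wedge\fe(y,\gamma).
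\]
So the symmetric difference of $\fe(y,1_\Gamma)$ and $\fe(y,\gamma)$ is disjoint from $\fa(y,\gamma)$. As it belongs to $\B$, it is disjoint from all the translates $\fa(y,h)$, and hence it is $0$. Thus $h\mapsto\fe(y,h)$ is constant, contrary to the assumption.

If the domain of a condition $q$ misses $X_i$, then every $\tau_{i,\gamma}$ fixes $[q]$. By the claim, some condition which is minimal for $\fd_i$ must therefore have a domain meeting $X_i$. That condition belongs to $\Pi_n(\fd_i)$ for some $n$. Let $n_i$ be the least $n$ such that the domain of some member of $\Pi_n(\fd_i)$ meets $X_i$, and put
\[
F_i=X_i\cap\bigcup\{\dom q\mid q\in\Pi_{n_i}(\fd_i)\}.
\]
Then $F_i$ is nonempty, and it is finite by Lemma \ref{lem:finite}.
\end{proof}

\subsection{Extending the generic type}\label{sub:extending}

So far any countable group would have served. We now use the paradoxical decomposition of $\Gamma$ to turn a measure into a function as in Proposition \ref{prop:coherent}.

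Let $W\subseteq\Gamma$ be the set of reduced words whose last letter is $\alpha$ or $\alpha^{-1}$. If $w\notin W$ then $w\alpha^{-1}\in W$, and for $j\geq0$ the reduced words in $W\beta^j$ end in $\alpha^{\pm1}\beta^j$. Hence
\begin{equation}\label{eq:paradox}
W\cup W\alpha=\Gamma,\qquad\text{and}\qquad W,\ W\beta,\ W\beta^2\ \text{ are pairwise disjoint.}
\end{equation}

\begin{thm}\label{thm:main}
If the generic type of $\langle X_i\mid i\in I\rangle$ extends to a $\B$-measure on $\A$, then the family has a multiple choice function.
\end{thm}

\begin{proof}
Take $\nu$ as in Proposition \ref{prop:local}. For $y\in X$ and $h\in\Gamma$ put
\[
u(y,h)=\nu\bigl(\fa(y,Wh)\bigr)-\tfrac25\,\nu(1),\qquad
\fe(y,h)=\bigvee\{\fb\in\B\mid\chi_\fb\,u(y,h)\geq0\}.
\]
We check that $\fe$ satisfies the hypotheses of Proposition \ref{prop:coherent}.

Let $y,y'\in X_i$ and $h,h'\in\Gamma$, and write $\fc=\fc(y,y',h^{-1}h')$. Every $g\in\fc$ satisfies $g(y')=g(y)h^{-1}h'$, so $g(y)\in Wh$ if and only if $g(y')\in Wh'$. That is, $\fc\wedge\fa(y,Wh)=\fc\wedge\fa(y',Wh')$. By \eqref{eq:local} it follows that $\chi_\fc\,u(y,h)=\chi_\fc\,u(y',h')$. On the other hand,
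\[
\fc\wedge\fe(y,h)=\bigvee\{\fb\in\B\mid\fb\leq\fc,\ \chi_\fb\,u(y,h)\geq0\},
\]
and the right hand side depends only on $\chi_\fc\,u(y,h)$. So $\fe$ is coherent.

Now fix $y\in X$. Since $\nu$ is positive and $\nu(1)\geq\one$, \eqref{eq:paradox} gives
\begin{align}
u(y,1_\Gamma)+u(y,\alpha)&\geq\tfrac15\,\nu(1)\geq\tfrac15\one,\label{eq:two}\\
u(y,1_\Gamma)+u(y,\beta)+u(y,\beta^2)&\leq-\tfrac15\,\nu(1)\leq-\tfrac15\one.\label{eq:three}
\end{align}
Approximate $u(y,1_\Gamma)$ and $u(y,\alpha)$ within $\frac1{20}$ by simple functions, and take a nonzero $\fb\in\B$ on which both approximations are constant. By \eqref{eq:two} the two constants add up to at least $\frac1{10}$, so one of them is at least $\frac1{20}$. Therefore $\chi_\fb\,u(y,1_\Gamma)\geq0$ or $\chi_\fb\,u(y,\alpha)\geq0$, and so
\[
\fe(y,1_\Gamma)\vee\fe(y,\alpha)\neq0.
\]
We also have
\[
\fe(y,1_\Gamma)\wedge\fe(y,\beta)\wedge\fe(y,\beta^2)=0.
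\]
Indeed, otherwise distributivity would give a nonzero $\fb\in\B$ with $\chi_\fb\,u(y,\beta^j)\geq0$ for $j=0,1,2$. Multiplying \eqref{eq:three} by $\chi_\fb$ would then give $0\leq-\frac15\chi_\fb$, which is false. The last two displays show that $h\mapsto\fe(y,h)$ is not constant.
\end{proof}

\section{Relation to the Hahn--Banach theorem}\label{sec:HB}

\subsection{Extending operators}

In this subsection we derive the main result from Theorem \ref{thm:main}.

A map $P$ from a vector space to a Riesz space is \emph{sublinear} if $P(x+x')\leq P(x)+P(x')$ and $P(rx)=rP(x)$ for $r\geq0$. A subspace $F$ of a Riesz space $E$ is \emph{majorizing} if every element of $E$ lies below an element of $F$. A normed space $R$ is \emph{$1$-injective} if every bounded operator into $R$ from a subspace of a normed space $E$ extends to $E$ with the same norm.

\begin{thm}\label{thm:equiv}
The following are equivalent in ZFA.
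\begin{enumerate}
\item MC.
\item \emph{(Hahn--Banach--Kantorovich)} Let $R$ be a Dedekind complete Riesz space, $F$ a subspace of a vector space $E$, and $P:E\to R$ sublinear. Every linear $T:F\to R$ with $T\leq P$ on $F$ has a linear extension $\widetilde T:E\to R$ with $\widetilde T\leq P$.
\item \emph{(Kantorovich)} Every positive operator from a majorizing subspace of a Riesz space $E$ to a Dedekind complete Riesz space extends to a positive operator on $E$.
\item \emph{(Nachbin)} Every normed space with the binary intersection property is $1$-injective.
\item Every Banach space with the binary intersection property is the range of a bounded linear projection on every Banach space containing it.
\item Whenever $\B\subseteq\A$ are complete Boolean algebras, with $\B$ a subalgebra of $\A$, there is a bounded linear projection from $C(\A)$ onto $C(\B)$.
\end{enumerate}
\end{thm}

\begin{proof}
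(1) implies (2) and (4). We follow the averaging argument given for scalar ranges in \cite{Mor}. Call an extension of $T$ \emph{admissible} if it is dominated by $P$ in case (2), or has norm at most $c=\|T\|$ in case (4). An admissible map $T'$ on a subspace $F'$ has an admissible extension to $F'+\R x$ for any $x\notin F'$. In case (2) we have
\[
T'v-P(v-x)\leq P(w+x)-T'w\qquad\text{for all }v,w\in F',
\]
and we send $x$ to the supremum of the left hand side over $v$. In case (4) the closed balls with center $T'v$ and radius $c\|x-v\|$, for $v\in F'$, intersect pairwise, and we send $x$ to a common point. Repeating this finitely many times, we can extend over any finite set of vectors.

By MC, fix a function $\Phi$ selecting a nonempty finite subset of each nonempty subset of $E$ and of each nonempty set of partial functions from $E$ to $R$. Define admissible maps $T_\xi$ with domains $F_\xi$ by recursion, starting with $T$ and taking unions at limits. If $F_\xi\neq E$, let $F_{\xi+1}$ be the span of $F_\xi\cup\Phi(E\setminus F_\xi)$. The set $\mathcal{T}$ of admissible extensions of $T_\xi$ to $F_{\xi+1}$ is nonempty and convex. Let $T_{\xi+1}$ be the average of the members of $\Phi(\mathcal{T})$. The domains increase strictly, so by Hartogs' theorem $F_\xi=E$ for some $\xi$.

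(2) implies (3). Given a positive $T$ on a majorizing subspace $F$, let $P(x)=\inf\{Tv\mid v\in F,\ v\geq x\}$. The infimum exists because $x$ lies between two elements of $F$. The map $P$ is sublinear and agrees with $T$ on $F$. If $\widetilde T\leq P$ is a linear extension and $x\geq0$, then $-\widetilde Tx\leq P(-x)\leq0$.

(3) implies (6). The subspace $C(\B)$ contains $\one$, so it is majorizing in $C(\A)$, and it is Dedekind complete by Lemma \ref{lem:complete}. A positive extension $Q:C(\A)\to C(\B)$ of the identity satisfies $-\|u\|\one\leq Qu\leq\|u\|\one$, so it is a bounded projection.

(4) implies (5) by extending the identity map, and (5) implies (6) by Lemma \ref{lem:complete}.

(6) implies (1). Given a family of nonempty sets, let $\B\subseteq\A$ be as in Definition \ref{def:generic}, and let $Q$ be a bounded projection from $C(\A)$ onto $C(\B)$. Then $\fa\mapsto Q(\chi_\fa)$ is a $\B$-measure on $\A$ extending the generic type. Apply Theorem \ref{thm:main}.
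\end{proof}

Combining this with Fact \ref{fact:mc} and the independence of AC from BPI \cite{HL}, we obtain:

\begin{cor}\label{cor:ac}
In ZF, each of the statements (2)--(6) of Theorem \ref{thm:equiv} is equivalent to AC. In particular, none of them follows from HB, or even from BPI. In ZFA, none of them implies AC.
\end{cor}

\begin{rem}
The proof works one family at a time. For the family of all nonempty sets of reals, it gives explicit Banach spaces $C(\B)\subseteq C(\A)$ such that a bounded projection onto $C(\B)$ yields a well-ordering of $\R$. Indeed, taking the minimum of each finite set turns a multiple choice function into a choice function.
\end{rem}

An \emph{injective hull} of a Banach space $R$ is a $1$-injective Banach space $E\supseteq R$ such that the identity is the only linear contraction of $E$ fixing $R$ pointwise. Under AC every Banach space has one \cite{Coh}.

\begin{cor}\label{cor:hull}
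In ZF, every Banach space has an injective hull if and only if AC holds.
\end{cor}

\begin{proof}
Let $\B$ be complete and let $E$ be an injective hull of $R=C(\B)$. Suppose that $x\in E\setminus R$. By Lemma \ref{lem:complete} and the one-step extension in the proof of Theorem \ref{thm:equiv}, there is a contractive projection from $R+\R x$ onto $R$. As $E$ is $1$-injective, it extends to a contraction of $E$. This contraction fixes $R$ pointwise and moves $x$, which is impossible. So $C(\B)=E$ is $1$-injective, and statement (6) follows.
\end{proof}

\subsection{Boolean-valued models}\label{sub:forcing}

Proposition \ref{prop:coherent} also gives a result about the scalar theorem, that is, statement (2) of Theorem \ref{thm:equiv} for $R=\R$. Recall that for a complete Boolean algebra $\B$ the Boolean-valued model $V^\B$ satisfies ZF, and satisfies AC if $V$ does. The truth value of an existential statement is the join of the values of its instances. We will not need this join to be attained.

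\begin{thm}\label{thm:forcing}
Suppose that $\langle X_i\mid i\in I\rangle$ has no multiple choice function, and let $\B$ be as in Definition \ref{def:generic}. Then $\bv{\mathrm{HB}}=0$ in $V^\B$.
\end{thm}

\begin{proof}
For $y,y'$ in the same $X_i$, the elements $\fc(y,y',k)$ with $k\in\Gamma$ form a partition of $1$ in $\B$. So there is a name for a $\Gamma$-valued function $c$ on such pairs with $\bv{c(y,y')=k}=\fc(y,y',k)$. Since $\fc(y,y',k)\wedge\fc(y',y'',k')\leq\fc(y,y'',kk')$, the identity $c(y,y')c(y',y'')=c(y,y'')$ has value $1$.

We argue inside $V^\B$, assuming HB there. Let
\[
O_i=\{f:X_i\to\Gamma\mid f(y')=f(y)c(y,y')\text{ for all }y,y'\in X_i\}.
\]
This set is nonempty, as it contains $c(y_0,\cdot)$ for any $y_0\in X_i$. On the algebraic direct sum of the spaces $\ell^\infty(O_i)$, the functional $\varphi\mapsto\sum_i\sup\varphi_i$ is sublinear. By HB it dominates a linear functional $L$. On each summand we have $\inf\varphi\leq L(\varphi)\leq\sup\varphi$, so $L$ defines finitely additive probability measures $\mu_i$ on the power sets of all the $O_i$ simultaneously. Let
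\[
H=\bigl\{(y,h)\mid\text{$y\in X_i$ for some $i$, and }\mu_i\{f\in O_i\mid f(y)\in Wh\}\geq\tfrac25\bigr\}.
\]
Then $H\subseteq X\times\Gamma$ has two properties.
\begin{enumerate}
\item[(a)] If $y,y'\in X_i$ and $c(y,y')=h^{-1}h'$, then $(y,h)\in H$ if and only if $(y',h')\in H$.
\item[(b)] For each $y\in X$, the set $\{h\mid(y,h)\in H\}$ is neither empty nor all of $\Gamma$.
\end{enumerate}
Property (a) holds because the two sets being measured are equal. For (b), \eqref{eq:paradox} shows that $H$ contains at least one of $(y,1_\Gamma)$ and $(y,\alpha)$, but not all of $(y,1_\Gamma)$, $(y,\beta)$ and $(y,\beta^2)$.

Return to $V$, and suppose that $\bv{\mathrm{HB}}\neq0$. Then there is a name $\dot H$ for which the conjunction of (a) and (b) has a nonzero value $\fb$. Put $\fe(y,h)=\fb\wedge\bv{(y,h)\in\dot H}$. By (a), $\fe$ is coherent. By (b), for every $y$ we have $\bigvee_h\fe(y,h)=\fb$ and $\bigwedge_h\fe(y,h)=0$, so $h\mapsto\fe(y,h)$ is not constant. Proposition \ref{prop:coherent} now gives a multiple choice function, a contradiction.
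\end{proof}

\begin{cor}
In ZF, AC holds if and only if HB holds in $V^\B$ for every complete Boolean algebra $\B$.
\end{cor}

\begin{proof}
If AC holds, then it holds in every $V^\B$, and so does HB. If AC fails, then so does MC by Fact \ref{fact:mc}, and Theorem \ref{thm:forcing} applies.
\end{proof}

\section{Analysis of the measure case}\label{sec:measure}

The algebras used above are algebras of regular open sets. In this section we record that ranges built from a measure behave differently: for them, the standard duality argument reduces the vector-valued theorem to the scalar one.

Let $\mu$ be a finitely additive probability measure on a Boolean algebra $\D$, for instance a Keisler measure. Let $L^\infty(\mu)$ be the space of finitely additive $\lambda:\D\to\R$ such that $-r\mu\leq\lambda\leq r\mu$ for some $r\geq0$, with the pointwise order. It is a Dedekind complete Riesz space. The supremum of a nonempty set $U$ which is bounded above sends $\fd$ to the supremum of the sums $\sum_k\lambda_k(\fd_k)$, where the $\fd_k$ form a finite partition of $\fd$ and $\lambda_k\in U$.

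\begin{prop}\label{prop:measure}
For any such $\mu$, statement (2) of Theorem \ref{thm:equiv} for the range $R=L^\infty(\mu)$ is equivalent to HB.
\end{prop}

\begin{proof}
Assume HB, and let $F\subseteq E$, $P$ and $T$ be as in (2). Let $S(\D,E)$ be the space of simple functions over $\D$ with values in $E$, defined in the same way as $S(\D)$. For a finite partition $\langle\fd_k\rangle$ of $1$, set
\[
P^*\Bigl(\sum_k x_k\chi_{\fd_k}\Bigr)=\sum_kP(x_k)(\fd_k).
\]
This does not depend on the partition, because each $P(x)$ is additive. Passing to common refinements shows that $P^*$ is sublinear. The same formula with $T$ in place of $P$ defines a linear functional on $S(\D,F)$ which is dominated by $P^*$. Extend it by HB to a linear $L\leq P^*$ on $S(\D,E)$, and put $(\widetilde Tx)(\fd)=L(x\chi_\fd)$. Then $\widetilde Tx$ is finitely additive and $-P(-x)\leq\widetilde Tx\leq P(x)$, so $\widetilde Tx\in L^\infty(\mu)$. The map $\widetilde T$ is linear and extends $T$.

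Conversely, given scalar-valued $P$ and $T$, apply (2) to $x\mapsto P(x)\mu$ and $x\mapsto T(x)\mu$, and evaluate the extension at $1\in\D$.
\end{proof}

\begin{rem}
In Theorem \ref{thm:main} the algebra $\B$ depends on the family. Our argument does not decide whether HB or BPI suffices for the single range $C(\B)$ in which $\B$ is the algebra of regular open subsets of $\R$.
\end{rem}

\end{document}
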